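# The Gain from Overlapping Pooled Tests Tends to 19/16

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planner with $B$ pooled tests wants to maximize the expected utility of the individuals who appear in a negative test. Finster et al. proved that allowing pools to overlap raises optimal welfare by a factor of at most $2$. They exhibited a gain of $19/16$ and left the gap open. We show that $19/16$ is the right constant for large budgets: for $B\ge3$, the worst-case gain lies between $19/16$ and $19/16+O(B^{-1/7})$. We also lower the bound that holds for every budget from $2$ to $3/2$. Both upper bounds allow arbitrary utilities, health probabilities and pool-size caps.

## 1 Introduction

When tests are scarce, an institution can pool samples and admit everyone whose pool tests negative. Placing a sample in several pools gives its owner several chances of admission, but it complicates laboratory work. A planner who prefers disjoint pools needs to know what that preference can cost.

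Finster, González Amador, Lock, Marmolejo-Cossío, Micha and Procaccia [2] measure this cost by the ratio of optimal overlapping welfare to optimal non-overlapping welfare. Write $\mathcal G(B)$ for the worst case of this ratio with $B$ tests. Their main structural theorem is $\mathcal G(B)\le2$, and their best example gives $\mathcal G(3)\ge19/16$.

### 1.1 Contributions

First, we determine the large-budget limit (Theorem 1):
$$\lim_{B\to\infty}\mathcal G(B)=\frac{19}{16}.$$
Behind this is an exact inequality, valid at every budget, between overlapping welfare and a fractional relaxation of non-overlapping testing.

Second, we prove $\mathcal G(B)\le3/2$ for every $B$ (Theorem 2). We do not determine $\mathcal G(B)$ exactly at any fixed $B\ge2$.

### 1.2 A motivating example

The following population extends the three-test example of [2] to all larger budgets.

**Example 1.** Let $B\ge3$, and let the pool-size cap be $3m+1$. There are $B$ risky individuals, each with health probability $1/2$ and utility $1$. There are also $B$ groups of $m$ certainly healthy individuals, each with utility $1/(3m)$. Let test $j$ contain risky individual $j$ and groups $j,j+1,j+2$ modulo $B$. The resulting welfare is $\frac B2+\frac78\cdot\frac B3=\frac{19B}{24}$.

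Now consider any pool with $r$ risky members, whose other members have total utility $U\le1+\frac1{3m}$. Its welfare is $2^{-r}(r+U)\le\frac12(1+\frac1{3m})+\frac U2$. Disjoint pools therefore achieve at most $\frac{2B}3+\frac B{6m}$. Letting $m\to\infty$ gives $\mathcal G(B)\ge19/16$.

### 1.3 Related work

The model and the question are due to Finster et al. [2]. We also borrow their devices of choosing a minimal maximizer and of tracking a benchmark on the residual population. Lock et al. [6] bound a different ratio, that of adaptive to static overlapping testing, by two. Like them, we use Harris's inequality [5].

Our relaxation is a configuration program in the style of Gilmore and Gomory [4]. Its rounding combines size grouping from bin packing [1] with the assignment rounding of Shmoys and Tardos [7]. One step uses the potential function for weighted linear congestion games [3].

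### 1.4 Organization

Section 2 fixes notation. Section 3 states the results and explains the ideas, and Section 4 discusses what remains open. Full proofs are in the Appendix.

## 2 Model

In a population $J$, individual $i\in[n]$ has utility $u_i\ge0$ and is healthy with probability $q_i$, independently of the others. A *test* is a possibly empty set of at most $G$ individuals. It is negative if all its members are healthy. The *welfare* $u(T)$ of an allocation $T=(t_1,\dots,t_B)$ is the expected total utility of those who belong to a negative test.

Let $\mathrm{OPT}^*(B,J)$ be the maximum welfare, and let $\mathrm{OPT}(B,J)$ be the maximum with pairwise disjoint tests. Then $\mathcal G(B)$ is the supremum of $\mathrm{OPT}^*/\mathrm{OPT}$ over $n$, $G$ and $J$, with $0/0=1$. Individuals with $q_iu_i=0$ affect neither optimum, and the ratio is $1$ when $G=1$. We therefore assume $q_iu_i>0$ and $G\ge2$.

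Put $p_i=1-q_i$ and $v_i=q_iu_i$, and call $x_i=-\ln q_i$ the *load* of $i$. For a pool $S$, write
$$q_S=\prod_{i\in S}q_i,\qquad x(S)=\sum_{i\in S}x_i,\qquad u(S)=\sum_{i\in S}v_i\,q_{S\setminus i}.$$

Harris's inequality [5] states that decreasing events under a product measure are positively correlated. Conditional on $i$ being healthy, the events that her tests are positive are decreasing. Hence
$$u(T)\le\Phi(T):=\sum_iv_i\Big(1-\prod_{j:\,i\in t_j}(1-q_{t_j\setminus i})\Big).\tag{1}$$

## 3 Performance of non-overlapping testing

### 3.1 The sharp constant for large budgets

**Theorem 1.** *There is an absolute constant $C$ such that, for every $B\ge3$,*
$$\frac{19}{16}\le\mathcal G(B)\le\frac{19}{16}+CB^{-1/7}.$$

The proof passes through a linear program. Assign nonnegative weights to *multisets* $S$ of at most $G$ individuals, computing $q_S$ and $u(S)$ as though the copies were independent people. The total weight must be at most $B$. Each individual may be used with total weight at most $1$, counting multiplicity. Let $\mathrm{LP}(B,J)$ be the largest weighted sum of the values $u(S)$.

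**Proposition 1.** [Proof in Appendix A.3] *For all $B$, $G$ and $J$, we have $\mathrm{OPT}^*(B,J)\le\frac{19}{16}\,\mathrm{LP}(B,J)$.*

**Proposition 2.** [Proof in Appendix A.4] *Uniformly in $G$ and $J$, we have $\mathrm{OPT}(B,J)\ge(1-O(B^{-1/7}))\,\mathrm{LP}(B,J)$.*

These propositions and Example 1 give Theorem 1, with bounded $B$ covered by Theorem 2 below.

**Proof idea.** The dual program puts a price on each individual and a price $\lambda$ on a test. We compare $16/19$ of an individual's term in (1) with her price, and divide the excess among her tests as *charges*. It then suffices to show that no test is charged more than $\lambda$.

We split a test into two groups. Members of the first are paid for by a pool from which the second group has been wholly or partly removed. This leaves some weight for cleaner pools, which pay for the second group. The constant $19/16$ is forced when the second group carries almost no load, as in Example 1. There we need two further facts: each individual belongs to an integer number of tests, and one of the two groups fits twice into a pool.

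### 3.2 A universal bound of 3/2

**Theorem 2.** [Proof in Appendix A.5] *Every allocation $T$ has pairwise disjoint subsets $N_j\subseteq t_j$ with $\sum_ju(N_j)\ge\frac23u(T)$. In particular, $\mathcal G(B)\le3/2$ for every $B$.*

**Proof idea.** We process the tests one at a time. Each individual is priced at two thirds of her term in (1) for the remaining tests. Some subset of the current test earns enough to cover its members' prices and two thirds of that test's marginal contribution to $\Phi$. We keep this subset and recurse.

## 4 Discussion

With a large budget, disjoint pools retain at least $16/19-o(1)$ of optimal welfare, and no better guarantee is possible. We conjecture that $\mathcal G(B)=19/16$ for every $B\ge3$. Our argument does not prove this, because the relaxation allows fractional tests and repeated individuals, and removing them is costly for small budgets. For small $B\ge3$, the bounds we obtain are $19/16\le\mathcal G(B)\le3/2$.

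## References

1. W. Fernandez de la Vega and G. S. Lueker. Bin packing can be solved within $1+\varepsilon$ in linear time. *Combinatorica* 1, 1981.
2. S. Finster, M. González Amador, E. Lock, F. Marmolejo-Cossío, E. Micha and A. D. Procaccia. Welfare-maximizing pooled testing. arXiv:2206.10660.
3. D. Fotakis, S. Kontogiannis and P. Spirakis. Selfish unsplittable flows. *Theoretical Computer Science* 348, 2005.
4. P. C. Gilmore and R. E. Gomory. A linear programming approach to the cutting-stock problem. *Operations Research* 9, 1961.
5. T. E. Harris. A lower bound for the critical probability in a certain percolation process. *Proceedings of the Cambridge Philosophical Society* 56, 1960.
6. E. Lock, N. Lopez, F. Marmolejo-Cossío, J. R. Tello Ayala and D. C. Parkes. Dynamic welfare-maximizing pooled testing. arXiv:2601.22419.
7. D. B. Shmoys and É. Tardos. An approximation algorithm for the generalized assignment problem. *Mathematical Programming* 62, 1993.

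# Appendix

## A Proofs for Section 3

Given prices $\eta_i\ge0$, each copy of $i$ in a pool $S$ *earns* $q_{S\setminus i}-\eta_i$. A *scheme* is a nonnegative combination of possibly random pools, and earnings extend linearly to schemes. Suppose that every pool used satisfies
$$\sum_{i\in S}v_i(q_{S\setminus i}-\eta_i)\le\lambda.\tag{2}$$
Then the $v$-weighted earnings of a scheme of total weight $w$ are at most $w\lambda$.

Removing someone from a random pool only helps the others. We may therefore replace her expected earnings from that pool by their positive part. We say that $i$ *sees* $\mathbb E[q_{S\setminus i}\mid i\in S]$ in a random pool $S$.

### A.1 The charges

Set
$$\alpha=\tfrac{16}{19},\quad a_0=\tfrac3{19},\quad L=\ln\tfrac{19}{16}=0.17185\ldots,\quad W=[0.49,0.55],\quad\delta=\tfrac1{1900}.$$
Fix a price $\eta\in[0,\alpha)$, which we suppress from the notation. For $Q\in[0,1]$, let
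$$\psi(Q)=\sup_{d\in[1,\infty)}\frac{\alpha(1-(1-Q)^d)-\eta}{d}.$$
Define $H\ge0$ by $\alpha-\eta=\alpha(1+H)e^{-H}$, and write $\xi=-\ln(1-Q)$. Differentiating in $d$ gives
$$\psi(Q)=\alpha\xi e^{-H}\ \text{ if }\xi\le H,\qquad\psi(Q)=\alpha Q-\eta\ \text{ if }\xi\ge H.$$
In both cases $\psi(Q)\le\alpha\xi e^{-H}$. Extend $\psi$ to $Q>1$ by the second formula. It is convex and nondecreasing, with $\psi(0)=0$.

Let $\psi^+=\psi+\delta$ if $\eta\in W$, and $\psi^+=\psi$ otherwise. Finally, put
$$\mu(h)=\frac{-1}{\ln(1-h)},\qquad K(h)=4.2\,\mu(h)+0.54.$$
In particular, $K(0.9)>2.364$, $K(\alpha)>2.81$ and $K(0.3)>12$.

**Lemma 1.** *For $h\in[0.3,0.9]$, $\rho\in[\alpha,1]$ and $Q\ge0$,*
$$\psi^+(Q)\le\max\Big\{\alpha Q-h\eta,\ \frac{\rho-\eta}{K(h)(2\rho/\alpha-1)}\Big\}.$$

*Proof.* Suppose $\psi^+(Q)>\alpha Q-h\eta$. By linearity in $\rho$, it suffices to show
$$K\psi^+\le\alpha-\eta\qquad\text{and}\qquad\tfrac{11}8K\psi^+\le1-\eta.$$

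First let $\eta\notin W$. Then $\xi<H$, and we may assume $\xi>0$. With $F(s)=e^s-1-s$, we have
$$\psi-(\alpha Q-\eta)=\alpha e^{-H}F(H-\xi),\qquad\eta=\alpha e^{-H}F(H).$$
Hence $F(H-\xi)>(1-h)F(H)$. Now $(\ln F)'=1/\Lambda$, where $\Lambda(s)=1-s/(e^s-1)$ is positive and concave. So $1/\Lambda$ is convex, and at the midpoint $s=H-\xi/2$ we get $1/\mu>\xi/\Lambda(s)$. Writing $Y(s)=(1+s+\frac3{16}e^s)/\Lambda(s)$, this gives
$$\frac{\alpha-\eta}\psi=\frac{1+H}\xi\ge\mu\,\frac{1+s}{\Lambda(s)}+\frac12,\qquad\frac{1-\eta}\psi=\frac{1+H+\frac3{16}e^H}\xi\ge\mu Y(s)+\frac12+\frac{3e^s}{32}.$$

The convex function $1+s-4.34\Lambda(s)$ has minimum about $0.007$, near $s=1.78$. The convex function $1+s+\frac3{16}e^s-5.8\Lambda(s)$ has minimum about $0.012$, near $s=1.32$. Moreover, $Y$ is quasiconvex, with $Y(0.6)>7$ and $Y(1)>6>Y(1.3)$. Use $\mu>0.43$, and treat the ranges $s\le0.6$, $0.6\le s\le1$ and $s\ge1$ separately. We obtain
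$$\alpha-\eta\ge(4.34\mu+0.5)\psi,\qquad1-\eta\ge(5.8\mu+0.75)\psi.\tag{3}$$
These imply both required bounds.

Now let $\eta\in W$. Here $\frac{11}8(\alpha-\eta)\le1-\eta$, so only the first bound is needed. Since $\delta\le0.0011\eta$, the derivation of the first inequality in (3) applies with $h'=h+0.0011$. We have $1/\mu(h')\le1/\mu+0.0011/(1-h')$, and $\mu/(1-h')\le4.4$ on our range. Thus $4.34\mu(h')\ge4.318\mu$. Also $\delta\le0.00181(\alpha-\eta)$. It remains to check
$$\frac1{4.318\mu+0.5}+0.00181\le\frac1{4.2\mu+0.54}\qquad\text{for }0.434\le\mu\le2.81.$$
After clearing denominators, this says that a concave quadratic is nonnegative. It holds at both endpoints. ∎

**Lemma 2.** *Let $0\le f<1$. Suppose that $\psi^+(h\eta/\alpha)\le\ell$, and that $\psi^+(Q)\le\max\{\alpha Q-h\eta,\ \ell/(1-f)\}$ for all $Q$. Then, for all $Q$,*
$$\min\{\psi^+(Q),\ \ell/(1-f)\}\le\ell+f(\alpha Q-h\eta)^+.$$

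*Proof.* The right side is at least $\psi^+$ at the two points where $\alpha Q-h\eta$ equals $0$ and $\ell/(1-f)$. Use monotonicity before the first point and convexity between them. After the second point, the right side is at least $\ell/(1-f)$. ∎

The function $\psi$ allows fractional numbers of tests, which makes it slightly too large near $Q=\eta=1/2$. We correct it there. For $\eta\in W$ and $Q\le Q_c:=\eta+\frac38(1-\eta)$, let
$$\phi^*(Q)=a_0(1-\eta)+\tfrac{0.85}{38}\big(2\min\{Q,\eta\}-1\big)^++\tfrac\alpha2(Q-\eta)^+.$$
The *charge* is $\phi=\min\{\phi^*,\psi^+\}$ where $\phi^*$ is defined, and $\phi=\psi^+$ elsewhere.

**Lemma 3.**

1. *If $\eta\le0.49$, then $\psi(\eta)\le a_0(1-\eta)$.*
2. *For every $\eta$, we have $\psi(\eta)\le0.1747(0.965-\eta)$.*
3. *For all $Q_1,\dots,Q_d\in(0,1]$, we have $\sum_j\phi(Q_j)\ge\alpha\big(1-\prod_j(1-Q_j)\big)-\eta$.*

*Proof.* We begin with a calculation. Let $\eta\le0.55$ and $\tau=2\eta-1$. Take a real $d\ge1$ and $k\in\{0\}\cup[1,d]$, with $k=d$ if $\tau\le0$. Define
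$$\Delta=38\big[da_0(1-\eta)+\alpha2^{k-d}(1-\eta)^k-\alpha+\eta\big]+0.85k\tau^+.$$
Bernoulli's inequality gives
$$\Delta\ge\Gamma(d)+\tau(19-3d-k2^{5-d})+0.85k\tau^+,\qquad\Gamma(d):=2^{5-d}+3d-13.$$
The convex function $\Gamma$ is nonnegative outside $(2.7,3)$ and is at least $-0.0132$ everywhere. We claim that
$$\Delta\ge\min\{\Gamma(d),0\}\ge-0.005d.\tag{4}$$

For $\tau\le0$, the coefficient of $|\tau|$ is $d2^{5-d}+3d-19$. This vanishes at $d=1$, is concave up to $2/\ln2$, and is convex afterwards with minimum above $0.8$. It is therefore nonnegative, which proves (4). It is also at least $2$ on $[2.7,3]$, so $\Delta\ge0$ when $\tau\le-0.02$. This proves part 1.

For $\tau>0$ and $d\ge5$, (4) follows from $5a_0(1-\eta)\ge\alpha-\eta$, which holds for $\eta\ge1/4$. For $\tau>0$ and $d\le5$, our lower bound on $\Delta$ is affine in each of $k$ and $\tau$. It is at least $\Gamma(d)$ if $k=0$ or $\tau=0$. At $k=d$ and $\tau=0.1$, it equals $2^{5-d}(1-d/10)+2.785d-11.1$. This is convex on $[1,5]$, with minimum about $0.006$ near $d=2.785$. So (4) holds.

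For $\eta\le0.49$, part 2 follows from part 1. Otherwise $H\ge1.9$, and by $\psi\le\alpha\xi e^{-H}$ it suffices that
$$0.1747\big(1+H+(0.965/\alpha-1)e^H\big)+\ln\big(a_0+\alpha(1+H)e^{-H}\big)\ge0.$$
The logarithm has derivative $-H/(1+H+\frac3{16}e^H)$, which increases for $H\ge1.9$. So the left side is convex there. Its minimum is about $0.0015$, near $H=2.35$.

For part 3, first note that the inequality holds with $\psi$ in place of $\phi$. This is immediate if some $Q_j=1$. Otherwise, evaluate the supremum defining $\psi(Q_j)$ at $(\sum_l\xi_l)/\xi_j$ and sum over $j$. We may thus assume $\eta\in W$.

The function $\phi^*$ is affine between the nodes $0$, $\min\{\eta,\frac12\}$, $\eta$ and $Q_c$. Lemma 1 with $h=0.9$ and $\rho=1$ gives
$$\psi^+(Q_c)\le2a_0(1-\eta)\le\phi^*(Q_c).$$
At the two middle nodes, (4) gives $\phi^*\ge\psi-\delta/4$, and this is trivial at $0$. By convexity of $\psi$, it holds throughout $[0,Q_c]$.

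Consider a sum in which term $j$ is either $\phi^*(Q_j)$ or $\psi^+(Q_j)$, and some term $j$ is at least $\psi(Q_j)+\delta$. If five or more terms are of the first kind, the sum is at least $5a_0(1-\eta)\ge\alpha-\eta$. Otherwise it is at least $\sum_j\psi(Q_j)$. In either case the sum satisfies the inequality in part 3.

It remains to prove that inequality when every term is $\phi^*(Q_j)$. Both sides are affine in each $Q_j$ between nodes, so we may assume every $Q_j$ is a node. If some $Q_j=Q_c$, the previous paragraph applies. Raising a zero to the next node leaves $\phi^*$ unchanged, so we may assume that every $Q_j$ is a middle node. With $k$ of them equal to $\eta$, the required inequality is $\Delta\ge0$. This follows from (4), because $\Gamma$ is nonnegative at integers. ∎

### A.2 The total charge of a test

**Lemma 4.** *Suppose (2) holds for all multisets of size at most $G$. Let $t$ be a test with $\sum_{i\in t}p_i\le1$ and $\eta_i<\alpha$ for all $i\in t$. Let $Q_i=q_{t\setminus i}$, and let $\phi_i$ be the charge $\phi(Q_i)$ at price $\eta_i$. Then $\sum_{i\in t}v_i\phi_i\le\lambda$.*

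*Proof.* In this proof only, truncate loads by setting $x_i=\min\{-\ln q_i,1.1\}$. Then $x_i\le1.65p_i$, so $x(t)\le1.65$. Let $c=-\ln0.98$, and define
$$h(D)=\alpha e^{-R(D)},\qquad R(D)=\begin{cases}D/2,&0\le D\le2c,\\D-c,&2c\le D<L,\\D,&D\ge L.\end{cases}$$
The function $h$ is decreasing and right-continuous.

We will use the estimates
$$K(\alpha e^{-R})\ge2.81+6.46R\quad(R\ge0),\qquad K(\alpha e^{-R})\ge2.55+7.56R\quad(R\ge L).\tag{5}$$
For the first, the derivative of $\mu(\alpha e^{-R})$ in $R$ is $\mu^2(e^{1/\mu}-1)\ge1.54$. For the second, this derivative increases for $R\ge L$. So $\mu-1.8R$ is convex there, with minimum about $0.481$ near $R=0.35$.

Call $i$ *content at level $h$* if $\phi_i\le\alpha Q_i-h\eta_i$. Let $S'$ be the set of members of $t$ who are not content at level $0.9$. We claim that there is a set $S$ such that, for all $i\in t$,
$$i\in S\iff i\text{ is not content at level }h(x(S\setminus i)).\tag{6}$$
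Let $D_i^*$ be the least $D\in[0,2]$ such that $i$ is content at level $h(D)$, or $2$ if there is none. Among sets of members with positive load, take a smallest maximizer of
$$\sum_{i\in S}x_iD_i^*-\sum_{\{i,k\}\subseteq S,\ i\ne k}x_ix_k.$$
Comparing with the sets obtained by adding or removing one member shows that $i\in S$ exactly when $x(S\setminus i)<D_i^*$. Place the members of zero load by the same rule. This proves (6), and clearly $S\subseteq S'$.

In Cases 1 and 2 we give a scheme of weight $1$ in which every $i$ earns at least $\phi_i$. We drop the index when discussing a single member.

**Case 1: $x(S')\le2c$.** Let
$$E=t\setminus S',\qquad\rho=q_{S'}\ge0.9604,\qquad a=1-\tfrac\alpha2(1+\rho)\ge a_0.$$
Give the pools $t$, $E$ and $S'$ weights $\alpha/2$, $\alpha\rho/2$ and $a$. A member of $E$ earns at least $\alpha(Q-\eta)$. With $\varepsilon=0.055$, make whichever of the following changes applies, if any.

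- If $|E|\le G/2$ and $q_E>1/2$, remove weight $2\varepsilon q_E$ from $E$. Give weight $\varepsilon$ to the pool made of two copies of $E$, and the remaining $\varepsilon(2q_E-1)$ to $S'$. A member of $E$ loses $2\varepsilon(1-q_E)\eta\le\varepsilon\eta$.
- If $|E|>G/2$, replace $S'$ by the pool made of two copies of $S'$. A member earns at least $2a(\rho^2-\eta)\ge\frac54a(\rho-\eta)$ from it. Note that $a/4\ge\varepsilon(2\alpha-1)$.

Since $\alpha+\varepsilon<0.9$, members of $E$ earn their charges. A member of $S'$ has $Q\le q_E$, so in all cases she earns at least
$$\ell+\pi(Q)+\tfrac\alpha2(Q-\eta)^+,$$
where $\ell=a(\rho-\eta)$ and $\pi(Q)=\varepsilon(0.96-\eta)(2\min\{Q,\eta\}-1)^+$.

By concavity in $\rho$, checking $\rho=1$ and $\rho=0.9604$ gives
$$\ell\ge\min\{a_0(1-\eta),\ 0.1745(0.9604-\eta)\},\qquad2aK(0.9)(2\rho/\alpha-1)\ge1.$$
The minimum equals $a_0(1-\eta)$ when $\eta\le0.55$. By Lemma 1, $\psi^+(Q)\le\max\{\alpha Q-0.9\eta,2\ell\}$ for all $Q$. In particular, her charge is at most $2\ell$. There are three ranges of prices.

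- If $\eta<0.49$, apply Lemma 2 with $h=\alpha$ and $f=1/2$, using Lemma 3(1).
- If $\eta\in W$ and $Q\le Q_c$, she earns at least $\phi^*(Q)$. If $\eta\in W$ and $Q>Q_c$, she earns at least $2a_0(1-\eta)$. This covers her charge, by Lemma 1 with $h=0.9$ and $\rho=1$.
- If $\eta>0.55$, then $\pi(\eta)\ge0.0022$, so $\ell+\pi(\eta)\ge0.1747(0.965-\eta)\ge\psi(\eta)$. For $Q\ge\eta$, apply Lemma 2 as before, with $\ell+\pi(\eta)$ in place of $\ell$. Also $\psi(\frac12)\le\psi(\eta)/1.1\le\ell$. Monotonicity then handles $Q\le\frac12$, and convexity handles $\frac12\le Q\le\eta$.

**Case 2: $x(S')>2c$ and $x(S)<L$.** Put $Z=\max\{x(S),2c\}$ and $\nu=c/Z\le1/2$. Choose numbers $y_i\in[0,x_i]$ with sum $Z$, such that $y_i=x_i$ on $S$ and $y_i=0$ outside $S'$.

We use two random pools, with weights $h(Z)=\alpha e^{-(1-\nu)Z}$ and $1-h(Z)$. They include each $i\in t$ independently, with respective probabilities
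$$\frac{1-q_ie^{(1-\nu)y_i}}{p_i}\qquad\text{and}\qquad g_i=\frac{1-e^{-y_i}}{p_i}.$$
If $p_i=0$, use the probabilities $(\nu,1)$ for $i\in S$ and $(1,0)$ otherwise.

Fix a member, and let $D=Z-y$. Let $f$ be her first inclusion probability multiplied by $e^{-(1-\nu)y}$. When $p>0$, this gives $1-f=(1-e^{-(1-\nu)y})/p$. She sees $Qe^{(1-\nu)D}$ in the first pool and $e^{-D}$ in the second. Since $(1-\nu)D\ge R(D)$, she earns at least
$$f(\alpha Q-h(D)\eta)^++g\ell,\qquad\ell=(1-h(Z))(e^{-D}-\eta).$$

Suppose first that she is content at level $h(D)$. If $f=1$, she earns her charge. Otherwise she lies in $S'$, and (6) forces $x(S)<Z=2c$. Then $g=(1+e^{-y/2})(1-f)\ge1.98(1-f)$. By Lemma 1 with $h=0.9$ and $\rho=0.9604$,
$$1.98\,\ell\ge0.345(0.9604-\eta)\ge\phi.$$
So she again earns her charge.

Suppose instead that she is not content at level $h(D)$. By (6) she lies in $S$, so $y=x$ and $g=1$. We verify the two hypotheses of Lemma 2 at level $h(D)$. The second one also gives $\phi\le\ell/(1-f)$, so that lemma will finish the case.

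For the second hypothesis, put $r=e^{c-Z}$. The ratio $(1-e^{-(1-\nu)x})/(1-e^{-x})$ increases in $x$, and $x\le Z$. Therefore
$$\frac{1-h(Z)}{1-f}\ge\frac{(1-\alpha r)(1-0.98r)}{1-r}\ge0.27.$$
The last step holds because $0.98\alpha r^2-(\alpha+0.71)r+0.73$ has negative discriminant. Next, (5) gives
$$K(h(D))(2e^{L-D}-1)\ge(2.81+6.46R(D))(2e^{L-D}-1)\ge3.76.$$
Here the middle expression is log-concave on $[0,2c]$ and on $[2c,L)$, so it suffices to check the endpoints. Since $0.27\cdot3.76>1$, Lemma 1 with $\rho=e^{-D}$ gives the second hypothesis.

For the first hypothesis, suppose that $D\le2c$, and put $s=e^{-D/2}\in[0.98,1]$. As $1-h(Z)\ge0.1747$, it suffices to show
$$\psi^+(s\eta)\le0.1747(s^2-\eta).\tag{7}$$
Convexity and Lemma 3(2) give $\psi(s\eta)\le0.1747s(0.965-\eta)$. Moreover,
$$s^2-\eta-s(0.965-\eta)\ge0.0147-0.02\eta.$$
The right side is nonnegative for $\eta\le0.735$ and exceeds $\delta/0.1747$ on $W$. For $\eta>0.735$, Lemma 1 gives $\psi(\eta)\le(\alpha-\eta)/2.81\le0.1747(0.9604-\eta)$. This proves (7).

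For $2c\le D<L$, write $h=h(D)$. It suffices to show
$$\psi^+(h\eta/\alpha)\le(1-h)(0.98h/\alpha-\eta)\qquad\text{for }\alpha^2/0.98\le h\le0.98\alpha.$$
The left side is convex in $h$, and the right side is concave. The upper endpoint follows from (7). The lower endpoint follows from Lemma 1 with $\rho=\alpha$, because there $(1-h)K(h)\ge0.276\cdot3.78>1$.

**Case 3: $Z:=x(S)\ge L$.** The pool $t\setminus S$ with weight $\alpha e^{-Z}$ pays each of its members her charge, by (6). It remains to prove
$$\sum_{i\in S}v_i\phi_i\le(1-\alpha e^{-Z})\lambda.\tag{8}$$
Define
$$\kappa(Z)=\min\{2.15+8.88Z,\ 2.485+7.56Z,\ 12\},\qquad b(x)=\begin{cases}2e^x-1,&x\le L,\\\frac{11}8(0.6+0.4x/L),&x\ge L.\end{cases}$$
On $[L,1.65]$ we have
$$(1-\alpha e^{-Z})\kappa(Z)-Z/L\ge0.04.\tag{9}$$
For the first two branches of $\kappa$, the left side is convex. Its minima are about $0.049$ near $Z=0.24$ and $0.042$ near $Z=0.30$. For the third branch it is concave, and (9) holds at both endpoints.

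Let $\bar K(D)=K(\max\{h(D),0.3\})$. We claim that
$$\bar K(D)\,b(x)\ge\kappa(D+x)\qquad\text{whenever }D+x\ge L.\tag{10}$$
This is clear if $h(D)\le0.3$. Otherwise we use (5).

- If $x\le L\le D$, the left side is at least $(2.55+7.56D)(1+2x)\ge2.55+7.56(D+x)$.
- If $x\le L$ and $D<L$, it is at least $(2.679+6.46D)\,b(x)$. This is log-concave along segments on which $D+x$ is fixed. At the end $x=L$, it exceeds the first branch of $\kappa$. At the end $D=L$, it exceeds the second.
- Beyond $x=L$, the left side grows in $x$ at rate at least $2.81\cdot3.2>8.88$.

Put $\sigma_i=\kappa(Z)v_i\phi_i$. By (6), (10) and Lemma 1, every $i\in S$ satisfies
$$v_i(\alpha e^y-\eta_i)\ge\sigma_i\,b(y)/b(x_i)\qquad(0\le y\le L).\tag{11}$$

Order $S$ by increasing load. Let $A$ be the longest initial segment with $x(A)<L$. Let $k$ be the next member, and put $y=L-x(A)$. Take the pool $A$ and add $k$ with probability $(1-e^{-y})/p_k$. Each $i\in A$ sees $\alpha e^{x_i}$, and $k$ sees $\alpha e^y$. With $\chi(y)=(1-e^{-y})(2e^y-1)$, (11) gives
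$$\sum_{i\in A}\sigma_i+\theta\sigma_k\le\lambda,\qquad\theta=\frac{\chi(y)}{p_k\,b(x_k)}.$$
We will show that
$$\sigma_i\le\lambda\frac{x_i}L\quad(i\in S\setminus A),\qquad(1-\theta)\sigma_k\le\lambda\Big(\frac{x_k-y}L+0.04\Big).\tag{12}$$
Summing then gives $\sum_{i\in S}\sigma_i\le\lambda(Z/L+0.04)$, and (9) yields (8).

*A member of $S\setminus A$ with load $x\le L$.* The ordering ensures $x\ge L/G$, so $m=\lceil L/x\rceil$ copies of her fit in a pool. Each sees $\alpha e^s$, where $s=L-(m-1)x\in(0,x]$. Since $b(x)/b(s)\le1+(x-s)/L=mx/L$, (11) gives $\sigma\le\lambda x/L$.

If this member is $k$, put $\omega=y/x$. The logarithmic derivative of $\chi(s)/s=1+\frac32s+\frac16s^2+\cdots$ is at most $3/2$ on $[0,L]$. Thus
$$1-\theta=1-\chi(y)/\chi(x)\le(1-\omega)(1+\tfrac32\omega x).$$
For $x\le0.135$, (12) follows from $3x^2/(8L)\le0.04$. For $0.135\le x\le L$, the pool with two copies gives $\sigma\le\lambda b(x)/2$. Then (12) follows from $(1+\frac32x)\,b(x)/2\le x/L$, which holds at both endpoints and hence throughout by convexity.

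*A member with load $x>L$.* Put $r=a_0/p$. Then $L/x\le r\le1$, also when the load was truncated. Give weight $1-r$ to the pool with one copy of her, and weight $r/2$ to the pool with two. She earns $\alpha-\eta$, so $\sigma\le\lambda(1-r/2)\,b(x)$. Both parts of (12) follow once we show
$$(1-r/2)\big(b(x)-r\chi(s)/a_0\big)\le(x-s)/L\qquad(0\le s\le L).$$
We have $r(1-r/2)\chi'(s)/a_0<4.9<1/L$, so it suffices to check $s=L$. There the left side is $\frac{11}8(1-r/2)(0.6+0.4x/L-r)$, which is largest at $r=L/x$. At that point it equals
$$\tfrac{11}8(1-r/2)(0.4+r)\,(x/L-1)\le0.99\,(x/L-1).$$
This completes Case 3. ∎

### A.3 Proof of Proposition 1

Choose $T$ maximizing $\Phi$ and, subject to that, minimizing $\sum_j|t_j|$. Fix a nonempty test $t_j$, and put
$$m_i=v_i\,q_{t_j\setminus i}\prod_{l\ne j:\,i\in t_l}(1-q_{t_l\setminus i}),\qquad m=\sum_{i\in t_j}m_i.$$
Removing $i$ from $t_j$ changes $\Phi$ by $(p_im-m_i)/q_i$, which must be negative. Summing the inequalities $p_im<m_i$ gives $\sum_{i\in t_j}p_i<1$.

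By duality, there are $\lambda\ge0$ and $\eta_i\ge0$ that satisfy (2) for all multisets of size at most $G$, with
$$\mathrm{LP}(B,J)=B\lambda+\sum_iv_i\eta_i.$$
An individual with $\eta_i\ge\alpha$ contributes at most $v_i\eta_i$ to $\alpha\Phi(T)$. Delete all such individuals from $T$, which does not decrease anyone else's contribution. Apply Lemma 3(3) to each remaining individual and Lemma 4 to each test. With (1), we obtain
$$\alpha\,\mathrm{OPT}^*(B,J)\le\sum_iv_i\eta_i+B\lambda=\mathrm{LP}(B,J).\qquad∎$$

### A.4 Proof of Proposition 2

Let $\varepsilon=B^{-1/6}$, which we may assume is at most $1/2$, and let $M=2\ln(1/\varepsilon)$. Take an optimal fractional solution.

*Simplifying the pools.* Delete members of pools for as long as this does not lower their welfare. Afterwards, each member of a pool $S$ has $u_i>p_i\sum_{k\in S}u_k$, so $\sum_{i\in S}p_i\le1$. If some member has $q_i\le\varepsilon$, replace $S$ by $\{i\}$. This keeps at least a fraction $1-\varepsilon$ of its welfare. Every non-singleton pool now has load at most $M$.

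Call $i$ *large* if $x_i>\varepsilon$, and *small* otherwise. The *class* of a large individual is $\lceil x_i/\varepsilon^2\rceil$. The *pattern* of a pool counts its large members in each class.

The *type* of a non-singleton pool records its number $l\le2/\varepsilon$ of large members. It also records the total loads of its large and of its small members, each rounded up to a multiple of $\varepsilon$. Among non-singleton pools there are $O(M^2\varepsilon^{-3})$ types and $O(M\varepsilon^{-2})$ classes.

*Opening tests.* Consider a type of total weight $w>0$. By Carathéodory's theorem, the weighted sum of its patterns is a combination, of total weight $w$, of only $O(M\varepsilon^{-2})$ of them. Round these coefficients up and open the corresponding $w'\ge w$ tests. Each has $l$ seats labelled by classes and $G-l$ seats for small individuals.

Also open one-seat tests for the singletons, rounding their total weight up. In all, we open at most $B+O(M^3\varepsilon^{-5})$ tests.

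*Filling seats.* For each type and class, form a bin whose capacity is the number of such seats. Form one more bin for the singleton tests. Within each type, list the fractional uses of small individuals by decreasing load, and cut the list into pieces of mass $1$, the last possibly smaller. Each piece is a bin of capacity $1$, and there are at most $(G-l)w'$ pieces.

We now have a fractional assignment of individuals to bins that respects all capacities. The bipartite assignment polytope is integral, so some random integral assignment has the same marginals. Sample it, and seat the small individuals of each type uniformly at random.

The individual chosen from a piece has load at most the average load of the preceding piece. So the total small load assigned to a type exceeds its fractional value by at most $\varepsilon$.

*Welfare.* Suppose $i$ is assigned to a type, and let $S$ be any original pool of that type. The large members of her test have total load at most $x_{\rm large}(S)+3\varepsilon$. Each other small individual assigned to this type shares her test with probability at most $1/w'$. So the expected small load of her test, including her own, is at most $x_{\rm small}(S)+3\varepsilon$.

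By Jensen's inequality, she is cleared with probability at least $e^{-6\varepsilon}q_S$. Expected welfare is therefore at least $(1-\varepsilon)e^{-6\varepsilon}\,\mathrm{LP}(B,J)$. Keeping the best $B$ tests loses a further fraction $O(M^3\varepsilon^{-5}/B)=O(B^{-1/7})$. ∎

### A.5 Proof of Theorem 2

**Lemma 5.** *Let $t$ be a test with prices $\eta_i\in[0,\frac23]$, and suppose (2) holds for all $S\subseteq t$. Put $\sigma_i=v_i\,q_{t\setminus i}(\frac23-\eta_i)$ and $\sigma=\sum_{i\in t}\sigma_i$. Then $\sigma\le\lambda$.*

*Proof.* First suppose that all $q_i\ge7/12$, and let $Z=x(t)$. We prove the stronger bound
$$\sigma\le\lambda\max\{\tfrac23,\ Ze^{1-Z}\}.\tag{13}$$
For $\rho\ge\frac23$, we have $\rho-\eta_i\ge\frac32\rho\,(\frac23-\eta_i)$. If $q_t\ge\frac23$, the pool $t$ therefore gives $\lambda\ge\frac32\sigma$.

Otherwise, order the members by decreasing $\sigma_i/x_i$, with zero loads first. Let $A$ be the longest initial segment with $q_A\ge\frac23$. Let $k$ be the next member, and put $y=\ln\frac32-x(A)$. Add $k$ to $A$ with probability $(1-e^{-y})/p_k$. Each $i\in A$ sees $2/(3q_i)$, and $k$ sees $\frac23e^y$. With $\theta=(e^y-1)/(e^{x_k}-1)\le1$, we get
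$$\lambda e^{-Z}\ge\sum_{i\in A}\sigma_i+\theta\sigma_k\ge\frac{x(A)+\theta x_k}Z\,\sigma.$$
Since $x_k/(e^{x_k}-1)\ge\frac75\ln\frac{12}7>0.754$, minimizing over $y$ gives
$$x(A)+\theta x_k\ge\ln\tfrac32-y+0.754(e^y-1)\ge\ln\tfrac32+\ln0.754+0.246>1/e.$$
This proves (13).

In general, use induction on $|t|$. Suppose $q_k<7/12$, and put $r=q_{t\setminus k}$. The pool $\{k\}$ gives $\sigma_k\le\frac23r\lambda$. Also $\sigma=\sigma_k+q_k\sigma'$, where $\sigma'$ is the corresponding sum for the test $t\setminus k$.

- If $r\le5/8$, induction gives $\sigma\le(\frac5{12}+\frac7{12})\lambda$.
- If $5/8<r<3/4$, then (13) applies to $t\setminus k$ and gives $\sigma'\le0.8\lambda$. So $\sigma\le(\frac12+\frac7{12}\cdot0.8)\lambda\le\lambda$.
- If $r\ge3/4$, give weight $\frac23$ to $t$ and weight $\frac13$ to $t\setminus k$. Member $k$ earns at least $\frac23(r-\eta_k)\ge r(\frac23-\eta_k)$. Any other member $i$, with $Q=q_{t\setminus i}$, earns at least
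$$\tfrac23(Q-\eta_i)^++\tfrac13(\tfrac34-\eta_i)\ge Q(\tfrac23-\eta_i).$$
It suffices to check this at $\eta_i=0$, $Q$ and $\frac23$. The only nontrivial case is $\eta_i=Q$, where it reads $Q(1-Q)\le\frac14$. ∎

*Proof of Theorem 2.* By (1), it suffices to find disjoint $N_j\subseteq t_j$ with total welfare at least $\frac23\Phi(T)$. We use induction on $B$, the case $B=0$ being trivial. Let $T^-=(t_1,\dots,t_{B-1})$, and set
$$\eta_i=\tfrac23\Big(1-\prod_{j<B:\,i\in t_j}(1-q_{t_j\setminus i})\Big).$$
For $t=t_B$, the sum $\sigma$ in Lemma 5 equals $\frac23(\Phi(T)-\Phi(T^-))$. Take $\lambda$ to be the maximum of the left side of (2) over subsets of $t_B$, attained at $N_B$. Then
$$u(N_B)-\sum_{i\in N_B}v_i\eta_i\ge\tfrac23\big(\Phi(T)-\Phi(T^-)\big).$$
Delete the members of $N_B$ from $T^-$ to obtain $T'$. No other individual's term in $\Phi$ decreases, so
$$\tfrac23\Phi(T')\ge\tfrac23\Phi(T^-)-\sum_{i\in N_B}v_i\eta_i.$$
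Adding the two inequalities gives $u(N_B)+\frac23\Phi(T')\ge\frac23\Phi(T)$. The induction hypothesis for $T'$ supplies $N_1,\dots,N_{B-1}$. ∎
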